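\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Bilipschitz extension from arbitrary planar sets]{Bilipschitz extension from arbitrary planar sets with linear distortion growth}
\author{Claude}
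\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the bilipschitz extension problem for arbitrary subsets of the plane, up to a universal factor in the constants. A bilipschitz map extends to a bilipschitz automorphism of the plane if and only if it extends to a homeomorphism that boundedly distorts the lengths of homotopy classes of crosscuts, and the constants of the extension are linear in these bounds. In $\mathbb R^3$ linear growth fails even for collared balls.
\end{abstract}

\maketitle

\section{Introduction}

A map $f$ defined on a closed set $E\subset\C$ is $(L,\ell)$-bilipschitz if
\[
\ell\abs{a-b}\le\abs{f(a)-f(b)}\le L\abs{a-b},\qquad a,b\in E.
\]
The extension problem is to decide whether $f\colon E\to\C$ is the restriction of a bilipschitz automorphism of $\C$, and to estimate the best constants of such an automorphism. Kirszbraun's theorem answers both questions for Lipschitz maps. A bilipschitz map, however, may have no homeomorphic extension, and if it has one, it may still have no bilipschitz extension~\cite{Va}. The model positive result is due to Tukia~\cite{Tu}, and in the following sharp form to Kovalev~\cite{Ko}.

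\begin{theorem}\label{line}
Every $(L,\ell)$-bilipschitz map $\R\to\C$ extends to a $(2000L,\ell/120)$-bilipschitz automorphism of $\C$.
\end{theorem}

Extension theorems are also known for quasicircles~\cite{Ge}, subsets of a line~\cite{Mac}, and separated nets~\cite{DK}. Tukia and V\"ais\"al\"a~\cite{TV2} reduced the existence question for a general set to the corresponding question for quasiconformal maps. None of these results gives linear bounds. A linear bound for extension from the circle to the disk, asked for by Daneri and Pratelli~\cite{DP}, was obtained in~\cite{Ko2}. Kovalev~\cite{Ko} asked which other extension theorems allow linear control. We give a criterion that applies to every planar set and determines both constants up to a universal factor.

A \emph{crosscut} of $E$ is a path $\gamma\colon[0,1]\to\C$, not necessarily simple, that meets $E$ exactly at $t=0$ and $t=1$. Two crosscuts are \emph{homotopic} if one can be deformed into the other through crosscuts with the same endpoints. Let $\lambda_E(\gamma)$ be the infimum of the lengths of the crosscuts homotopic to $\gamma$. We call a homeomorphism $h\colon\C\to\C$ \emph{$(L,\ell)$-admissible} for $E$ if its restriction to $E$ is $(L,\ell)$-bilipschitz and
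\begin{equation}\label{adm}
\begin{aligned}
\lambda_{h(E)}(h\circ\gamma)&\le L\len\gamma &&\text{for every straight crosscut $\gamma$ of $E$},\\
\lambda_{E}(h^{-1}\circ\gamma)&\le \ell^{-1}\len\gamma &&\text{for every straight crosscut $\gamma$ of $h(E)$}.
\end{aligned}
\end{equation}
No regularity of $h$ is assumed, and the condition depends only on the isotopy class of $h$ relative to $E$. Clearly an $(L,\ell)$-bilipschitz automorphism is $(L,\ell)$-admissible for every set. Our main result is the converse.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $E\subset\C$ be any closed set. If $f\colon E\to\C$ has an $(L,\ell)$-admissible extension, then it extends to a $(CL,\ell/C)$-bilipschitz automorphism of $\C$.
\end{theorem}

The two inequalities in~\eqref{adm} do not interact. Hence expansion and compression can be optimized separately.

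\begin{corollary}\label{separate}
Suppose that $f\colon E\to\C$ extends to homeomorphisms $h_1,h_2$ of $\C$ that are isotopic relative to $E$. If $h_1$ is $L$-Lipschitz and $h_2^{-1}$ is $\ell^{-1}$-Lipschitz, then $f$ has a $(CL,\ell/C)$-bilipschitz extension to $\C$.
\end{corollary}

For concrete sets the criterion is often easy to check. A closed or unbounded simple curve is $K$-chordarc if any two of its points $a,b$ bound a subarc of length at most $K\abs{a-b}$.

\begin{corollary}\label{concrete}
Let $f\colon E\to\C$ be $(L,\ell)$-bilipschitz.
\begin{enumerate}[\upshape(a)]
\item Suppose that each component of $\C\setminus E$ is simply connected and bounded by a $K$-chordarc curve. If $f$ extends to a homeomorphism of $\C$, then it has a $(CKL,\ell/(CK))$-bilipschitz extension.
\item If $E$ consists of two parallel lines, then $f$ has a $(CL^2/\ell,\ell/C)$-bilipschitz extension to $\C$.
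\end{enumerate}
\end{corollary}

Part (a) contains Theorem~\ref{line}, apart from the values of the constants. When $\ell=1/L$, part (b) lowers the bound $10^{19}L^7$ of Dymond and Kalu\v{z}a~\cite{DK} to $CL^3$.

\begin{remark}
The extension in Theorem~\ref{main} need not be isotopic to the given admissible one, and in general it cannot be (Example~\ref{twist}). Our constant $C$ is not explicit, because one step uses normal families.
\end{remark}

The proof of Theorem~\ref{line} in~\cite{Ko} depends on the source being a halfplane. Here the source and target are treated alike. We reduce to finite $E$ and use the graph of the Douady--Earle extension~\cite{DE} to superimpose Whitney-type decompositions of the two complements. Admissibility bounds the weighted number of crossings between them. The resulting cell complex is then drawn twice, once in the source and once in the target, by Schnyder's method~\cite{Sch}, with a prescribed thickness for each cell. One drawing followed by the inverse of the other is the extension. The use of lengths of homotopy classes recalls Thurston's theorem on Lipschitz maps of hyperbolic surfaces~\cite{Th}, and the superposition is an analogue of Guirardel's core of two trees~\cite{Gu}.

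In higher dimensions the basic extension result is the Schoenflies theorem: a bilipschitz embedding of a ball, restricted to a smaller concentric ball, extends to the whole space with controlled constants~\cite{TV1}. It is among the results about which the question in~\cite{Ko} was asked. Example~\ref{space} shows that in $\R^3$ this control is not linear.

Section~\ref{prelim} lists the known facts that we need. The drawing lemma is proved in \S\ref{draw}. The graph of the Douady--Earle extension is studied in \S\ref{bary}, and \S\ref{lengths} contains length estimates for punctured planes. These are combined in \S\ref{mainproof}, and the examples are in \S\ref{examples}.

\section{Preliminaries}\label{prelim}

The symbols $\lesssim$, $\approx$ and the word \emph{bounded} refer to universal constants. For a locally Lipschitz map, $\sigma_+$ and $\sigma_-$ are the larger and smaller singular values of the derivative; estimates for them hold almost everywhere. A triangulated surface carries the metric in which all triangles are equilateral with side~$1$. The unit disk $\D$ has the hyperbolic metric $d$ of curvature $-1$. The harmonic measure of an arc $I\subset\T$ at $x\in\D$ is $\omega(x,I)$.

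The first proposition is Schnyder's embedding theorem~\cite{Sch} in its weighted form~\cite{Dh,BHL}.

\begin{proposition}\label{schnyder}
Take a simplicial triangulation of a disk with exactly three boundary vertices $A_1,A_2,A_3$, and give its triangles positive masses with sum $1$. There is a homeomorphism $x\mapsto(x_1,x_2,x_3)$ onto the simplex $\{t_1+t_2+t_3=1,\ t_i\ge0\}$, affine on each triangle and taking $A_i$ to the $i$th corner, with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $xyz$ is a triangle, then for some $i$ the difference $z_i-\max(x_i,y_i)$ is at least the mass of one of the triangles containing $z$.
\item For a vertex $x\ne A_1$, the coordinate $x_1$ is at most the total mass of the triangles not containing $A_1$.
\end{enumerate}
\end{proposition}

Both properties can be read off the construction. Each interior vertex $x$ is joined to $A_1,A_2,A_3$ by three paths, which cut the disk into closed regions $D_i(x)\not\ni A_i$. For $x=A_i$, the region $D_i(x)$ is the whole disk and the other two are edges. The coordinate $x_i$ is the mass of $D_i(x)$, which gives (b). The regions satisfy $D_i(x)\subsetneq D_i(z)$ for every vertex $x\ne z$ of $D_i(z)$. For (a), choose $i$ so that $D_i(z)$ contains the edge $xy$ and a triangle at $z$. This triangle lies in neither $D_i(x)$ nor $D_i(y)$, since these regions do not contain $z$.

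The second proposition is the uniform version of the theorem on Koebe arcs~\cite[Theorem~9.2]{Po}.

\begin{proposition}\label{koebe}
Let $p_n$ be meromorphic in $\D$, with spherical derivatives satisfying $(1-\abs z^2)p_n^\#(z)\le M$. Suppose there are arcs $\beta_n\subset\D$, of Euclidean diameter bounded away from $0$, such that $\max_{\beta_n}\abs{p_n}\to0$. Then $p_n\to0$ locally uniformly.
\end{proposition}

We also use the thick-thin decomposition of $X=\C\setminus S$, where $S$ is finite with at least two points. Let $p\colon\D\to X$ be the universal covering and put $\delta(x)=\dist(p(x),S)$. We call $x$ \emph{thick} if the injectivity radius at $p(x)$ is at least a universal constant. This constant is allowed to decrease finitely many times, so that points at bounded distance from thick points are thick.

Suppose that $x$ is thick and $a\in S$ is nearest to $p(x)$. Then there is $b\in S$ with $\abs{a-b}\approx\delta(x)$. Otherwise $X$ would contain a round annulus of large modulus about $a$, whose central circle passes through $p(x)$ and is hyperbolically short. Comparison with $\C\setminus\{a,b\}$ shows that the hyperbolic density at $p(x)$ is comparable to $1/\delta(x)$. In particular, $\delta$ changes by a bounded factor within a bounded distance of a thick point.

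The collar lemma~\cite[Chapter~4]{Bu} provides a universal $\mu>0$ with two properties. First, two deck transformations that move some point by less than $\mu$ generate a cyclic group. Second, if a hyperbolic deck transformation $\tau$ is primitive, and a lift of another simple closed geodesic contains a point that $\tau$ moves by less than $\mu$, then this lift crosses the axis of $\tau$.

In \S\ref{mainproof} we fix universal constants $\epsilon_2\ll\epsilon_1\ll\mu$. A primitive deck transformation $\tau$ is \emph{short} if it is parabolic or has translation length less than $\epsilon_2$. Its \emph{band} is $\{x\colon d(x,\tau x)\le\epsilon_1\}$, and we use the same word for the projection of this set to $X$. The bands in $X$ are disjoint annuli and punctured disks, and all points outside them are thick. Each band in $X$ has the form
\begin{equation}\label{band}
\psi(\{r\le\abs z\le R\}),\qquad R\ge8r,\quad \abs{\psi'(z)}\approx1,\quad \dist(\psi(z),S)\approx\abs z,
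\end{equation}
where $\psi$ is conformal and takes the inner boundary to the inner boundary. Here $r=0$ for the cusp at a point of $S$, and $R=\infty$ for the cusp at $\infty$. Indeed, $\psi$ extends univalently to the larger collar, so \eqref{band} follows from Koebe's theorem and the round annulus theorem~\cite[Theorem~2.1]{Mc}.

\section{Distortion of a drawing}\label{draw}

\begin{lemma}\label{drawing}
Let $\K$ be a finite simplicial triangulation of a closed disk with bounded vertex degrees. Let $w$ be a positive function on the vertices with $\sum w\le1$. Suppose that $\phi\colon\partial\K\to\T$ is a Lipschitz homeomorphism whose speed on each edge $uv$ is bounded above and is at least $\max(w(u),w(v))$. Then $\phi$ extends to a homeomorphism $\K\to\overline\D$ such that, on each triangle $T$ and in the Euclidean metric of $\overline\D$,
\begin{equation}\label{thick}
\sigma_+\lesssim1,\qquad \sigma_-\gtrsim\min_{v\in T}w(v).
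\end{equation}
The same holds for a triangulated annulus and the target $\{1\le\abs z\le2\}$, if the two boundary maps have compatible orientations.
\end{lemma}

\begin{proof}
Attaching a strip of unit squares along a boundary arc of $\K$, or along the whole boundary, produces a disk that is boundedly bilipschitz equivalent to $\K$. The equivalence moves each point only within the star of a vertex, where the squares at a vertex count as part of its star. For the full strip it identifies the outer boundary with $\partial\K$ in the obvious way.

We first ignore $\phi$. Let $w^*(v)$ be the maximum of $w$ within four edges of $v$; then $\sum w^*\lesssim1$. Choose a boundary edge $A_2A_3$ and join a new vertex $A_1$ to all boundary vertices of $\K$, so that the new disk has boundary $A_1A_2A_3$. Give each triangle a mass proportional to the sum of $w^*$ over its vertices other than $A_1$, with total mass $1/2$. Add the remaining $1/2$ to one triangle at $A_1$, and apply Proposition~\ref{schnyder}.

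By (b), the image of $\K$ lies in $\{t_1\le1/2\}$. By (a), a vertex $z\ne A_1$ of a triangle is at distance $\gtrsim w^*(z)$ from the opposite side, regarded as a segment. The shortest altitude of a triangle is one of these distances. Hence the embedding satisfies~\eqref{thick} on $\K$, with $w^*$ in place of $w$.

Now cut off the corner $\{t_1>3/4\}$. Each triangle $A_1xy$ leaves a quadrilateral $xyy'x'$, where $x'$ and $y'$ lie between a quarter and a half of the way from $A_1$ to $x$ and $y$. A diagonal splits it into two triangles, each having at least $1/8$ of the area of $A_1xy$. This area is $\gtrsim\min(w^*(x),w^*(y))$. Since all diameters are bounded, $\sigma_-$ is bounded below by a multiple of the Jacobian. Thus $\K$, with a strip attached along $\partial\K\setminus A_2A_3$, is mapped onto the trapezoid $\{t_1\le3/4\}$ with the same bounds.

Absorbing the strip and applying a fixed bilipschitz map, we obtain a homeomorphism $\K\to\{\abs z\le1/2\}$ with $\sigma_+\lesssim1$, and with $\sigma_-\gtrsim w(v)$ on all triangles meeting the star of $v$. We may assume that it has the same orientation as $\phi$. Write its boundary values as $\frac12e^{i\theta_0}$ and write $\phi=e^{i\theta_1}$, where $\abs{\theta_0-\theta_1}\le4\pi$. On a strip $\partial\K\times[0,1]$ define
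\[
(x,t)\longmapsto\tfrac12(1+t)\exp\bigl(i(1-t)\theta_0(x)+it\theta_1(x)\bigr).
\]
Its derivative is bounded, and over an edge $uv$ its Jacobian is $\gtrsim\max(w(u),w(v))$. Absorbing this strip completes the proof for the disk.

In an annulus, take a shortest edge path between the boundary components. Map it onto a spiral arc that joins the images of its endpoints and makes at most one turn, giving each edge $uv$ a share proportional to $w(u)+w(v)$. After cutting along the path and the arc, the case of the disk applies, with $w$ multiplied by a small constant.
\end{proof}

\section{The barycentric extension}\label{bary}

Let $g\colon\T\to\T$ be an orientation-preserving homeomorphism. Its Douady--Earle extension~\cite{DE} is a real-analytic diffeomorphism of $\D$ that commutes with M\"obius changes of coordinates in the source and the target. The graph $\widetilde\Sigma\subset\D\times\D$ of this extension is the zero set of
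\[
V(z,w)=\int_\T\frac{g(\zeta)-w}{1-\bar wg(\zeta)}\,\frac{1-\abs z^2}{\abs{\zeta-z}^2}\,dm(\zeta),
\]
where $m$ is normalized arclength. The map itself may have large distortion, but its graph is tame for every $g$.

\begin{lemma}\label{graph}
Give $\D\times\D$ the product of the hyperbolic metrics. In a ball of universal radius about any of its points, $\widetilde\Sigma$ is the graph of a function on a $2$-plane, with bounded derivatives of each fixed order. In particular, $\widetilde\Sigma$ has bounded curvature, injectivity radius $\gtrsim1$, and bounded area in each unit ball.
\end{lemma}

\begin{proof}
We may assume that the point is $(0,0)$, so that $\int g\,dm=0$, and that $a=\int g^2\,dm\ge0$. The derivatives of $V$ of each order are bounded near $(0,0)$. By the implicit function theorem it suffices to find a $2\times2$ minor of the differential
\[
dV(z,w)=-w+a\bar w+2\int_\T g(\zeta)\re(z\bar\zeta)\,dm(\zeta)
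\]
that is $\gtrsim1$ in absolute value. The $w$-part of $\re dV$ is $-(1-a)\re w$, and that of $\im dV$ is $-(1+a)\im w$. This settles the case when $a$ is bounded away from $1$.

If $a$ is close to $1$, then $\int(\im g)^2\,dm=(1-a)/2$ is small. Hence $\re g$ is close in $L^2$ to $\chi_I-\chi_{\T\setminus I}$, where $I=\{\re g>0\}$. The set $I$ is an arc, and $m(I)$ is close to $1/2$ because $\int g\,dm=0$. So the $z$-part of $\re dV$ has norm close to $4/\pi$. The required minor corresponds to $\im w$ and a suitable direction in the $z$-plane.
\end{proof}

Write $x\sim y$ if there is $(x_1,y_1)\in\widetilde\Sigma$ with $d(x,x_1)\le1$ and $d(y,y_1)\le1$.

\begin{lemma}\label{related}
There are universal constants $C_1,C_2,\epsilon_0$ such that the following statements hold whenever $x\sim y$. They remain true when $(x,g)$ is exchanged with $(y,g^{-1})$.
\begin{enumerate}[\upshape(a)]
\item Let $Z\subset\T$ be a finite set whose complementary arcs have harmonic measure at most $1/20$ at $x$. Then $y$ is within distance $C_1$ of a geodesic joining two points of $g(Z)$.
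\item Let $\tau$ and $\tau'$ be hyperbolic or parabolic automorphisms of $\D$ with $g\circ\tau=\tau'\circ g$. If $d(x,\tau x)\le\epsilon\le\epsilon_0$, then either $y$ is within distance $C_2$ of the axis of $\tau'$, or $d(y,\tau'y)\le C_2\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\int g\,dm=0$ and $m(I)\ge3/4$ for an arc $I$, then $m(g(I))>1/6$, because $\frac34\cos\frac\pi6>\frac14$. Apply this also to the complementary arc. It follows that for $(x_1,y_1)\in\widetilde\Sigma$, if one of $\omega(x_1,I)$ and $\omega(y_1,g(I))$ is at least $5/6$, the other exceeds $1/6$. By Harnack's inequality,
\begin{equation}\label{core}
\max\bigl(\omega(x,I),\omega(y,g(I))\bigr)\ge\tfrac{19}{20}
\quad\Longrightarrow\quad
\min\bigl(\omega(x,I),\omega(y,g(I))\bigr)>\tfrac1{20}.
\end{equation}
We use nothing but this symmetric property.

(a) Take $y=0$. By~\eqref{core}, the set $g(Z)$ does not lie in an arc of measure $1/20$. Hence two of its points are at distance $\gtrsim1$ from each other.

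(b) Suppose that $\tau'$ is parabolic or that $y$ is far from its axis. In a halfplane model we may assume that $y=1+it$ with $t\le1/40$, and that $\tau'(u)=u+s$ or $\tau'(u)=e^su$, with $s>0$. The interval $J=[1-20t,1+20t]$ has $\omega(y,J)\ge19/20$. It is covered by $n$ fundamental intervals of $\tau'$, where
\[
n\lesssim1+t/s\lesssim1+1/d(y,\tau'y).
\]
So $g^{-1}(J)$ is covered by $n$ fundamental intervals of $\tau$. For each such interval $I$, the intervals $\tau^kI$ do not overlap, and $\omega(x,\tau^kI)\ge e^{-k\epsilon}\omega(x,I)$ for $k\ge0$. Summation gives $\omega(x,I)\le\epsilon$. Now~\eqref{core} yields $n\epsilon>1/20$, which proves (b) when $\epsilon_0$ is small.
\end{proof}

\section{Lengths in a punctured plane}\label{lengths}

Let $S$, $X$, $p$ and $\delta$ be as in \S\ref{prelim}. Lengths of paths in $X$ are Euclidean. We record a consequence of Proposition~\ref{koebe}: for each $\theta>0$ there is $c(\theta)>0$ such that, if $0$ is thick and $\beta\subset\D$ is a path of Euclidean diameter at least $\theta$, then
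\begin{equation}\label{arcs}
\operatorname{diam}p(\beta)\ge c(\theta)\delta(0),\qquad \dist(p(0),p(\beta))\le\delta(0)/c(\theta).
\end{equation}
To see this, normalize $p(0)=0$ and $\delta(0)=1$. Then $p$ omits three points that are uniformly separated on the sphere, so $(1-\abs z^2)p^\#(z)$ is bounded. If~\eqref{arcs} failed along a sequence, the sets $p_n(\beta_n)$ would subconverge to a point of the sphere. After a rotation of the sphere, Proposition~\ref{koebe} would show that $p_n$ tends to a constant. This is impossible, since $p_n(0)=0$ and $\abs{p_n'(0)}\ge1$.

The first part of the next lemma is a version of the Gehring--Hayman inequality~\cite{GH}.

\begin{lemma}\label{GHlemma}
Let $\alpha$ be a crosscut of $S$ or a closed curve in $X$. Suppose that a lift $\tilde\alpha$ has distinct endpoints on $\T$, and let $\alpha^*$ be the geodesic joining them.
\begin{enumerate}[\upshape(a)]
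\item Take a collection of thick points at bounded distance from $\alpha^*$, with boundedly many in each unit disk. The sum of $\delta$ over these points is $\lesssim\len\alpha$.
\item The sum of the outer radii $R$ of the bands in $\D$ whose axes cross $\alpha^*$ is $\lesssim\len\alpha$.
\end{enumerate}
If $\alpha$ is closed, the collections are assumed invariant under its deck transformation, and the sums are over orbits.
\end{lemma}

\begin{proof}
Parametrize $\alpha^*$ by hyperbolic arclength. The lift $\tilde\alpha$ crosses the region between the perpendiculars to $\alpha^*$ at $t$ and $t+1$. If $\alpha^*(t)$ is thick, move it to $0$. By~\eqref{arcs}, the part of $\tilde\alpha$ in this region projects to a path of length $\gtrsim\delta(\alpha^*(t))$. Integration in $t$, over one period if $\alpha$ is closed, gives
\[
\int_{\{t\colon\alpha^*(t)\text{ is thick}\}}\delta(\alpha^*(t))\,dt\lesssim\len\alpha .
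\]
This implies (a). In (b) the bands are disjoint and $\tilde\alpha$ traverses each of them, which takes length $\gtrsim R$ by~\eqref{band}.
\end{proof}

\begin{lemma}\label{short}
Let $0$ be thick and let $\theta>0$. Every arc $I\subset\T$ of length $\theta$ is within distance $3\theta$ of the endpoint of a path that starts at $0$ and projects to a path of length at most $C(\theta)\delta(0)$ ending in $S$.
\end{lemma}

\begin{proof}
Normalize $\delta(0)=1$. Constants in this proof depend on $\theta$. By~\eqref{arcs}, for every $\rho\in(1/2,1)$ there is $z\in\rho I$ with $\abs{p(z)-p(0)}\le C$. Join $p(z)$ to the nearest point of $S$ by a segment, and lift the segment starting at $z$. By~\eqref{arcs}, the lift of its last part of length $c(\theta)/2$ has Euclidean diameter at most $\theta$. The rest has hyperbolic length at most $C$, because the hyperbolic density is at most $2/\dist(\cdot,S)$. Fix $\rho=\rho(\theta)>1-\theta$ so close to $1$ that the lift of this part also has Euclidean diameter at most $\theta$. Finally, $p([0,z])$ has length at most $C$ by Schottky's theorem.
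\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Let $h$ be an $(L,\ell)$-admissible extension of $f$. We may assume that $h$ preserves orientation and that $E$ has at least two points.

\subsection*{Step 1. Reduction to finite sets}
We claim that $h$ is admissible for every finite $S\subset E$. Let $\gamma$ be a straight crosscut of $S$, and let $\gamma_1,\gamma_2,\dots$ be the crosscuts of $E$ contained in it. Replace each $h\circ\gamma_i$ by a homotopic crosscut of $h(E)$ of length at most $(1+\epsilon)L\len\gamma_i$. Since $h$ is $L$-Lipschitz on $E$, the result is a crosscut $\alpha$ of $h(S)$ of length at most $(1+\epsilon)L\len\gamma$.

Making only the first $n$ replacements gives crosscuts that are homotopic to $h\circ\gamma$ and converge uniformly to $\alpha$. For large $n$ they are homotopic to $\alpha$, because in a punctured disk any two paths from a given point to the puncture are homotopic. The same argument applies to $h^{-1}$, and the claim follows.

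By the Arzel\`a--Ascoli theorem it now suffices to extend $h|_S$, with constants independent of $S$. Put $X=\C\setminus S$ and $Y=\C\setminus h(S)$. Any crosscut $\gamma$ of $S$ can be pulled tight to a polygonal line with vertices in $S$, together with arbitrarily small turns about the vertices. Applying~\eqref{adm} to its segments gives
\begin{equation}\label{all}
\lambda_{h(S)}(h\circ\gamma)\le L\len\gamma\qquad\text{for every crosscut $\gamma$ of $S$}.
\end{equation}

Consider a band in $X$ with $0<r<R<\infty$. Join its inner boundary to a point $a\in S$ inside it by a path of length $\lesssim r$. This gives a crosscut from $a$ to $a$ of length $\lesssim r$. Apply~\eqref{all}, and close up the resulting path near $h(a)$. We find that
\begin{equation}\label{closed}
\text{$h(\text{core of the band})$ is homotopic in $Y$ to a loop of length $\lesssim Lr$.}
\end{equation}
The statements~\eqref{all} and~\eqref{closed} hold for $h^{-1}$ with $1/\ell$ in place of $L$.

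\subsection*{Step 2. Faces}
A lift of $h\colon X\to Y$ induces an isomorphism $\tau\mapsto\tau'$ of the deck groups and a homeomorphism $g\colon\T\to\T$ with $g\circ\tau=\tau'\circ g$. If a crosscut $\gamma$ has a lift with endpoints $\zeta_1,\zeta_2$, then every crosscut homotopic to $h\circ\gamma$ has a lift with endpoints $g(\zeta_1),g(\zeta_2)$. The surface $\widetilde\Sigma$ of \S\ref{bary} descends to the graph $\Sigma\subset X\times Y$ of a diffeomorphism that respects the cusps. The projections $\pi_X$ and $\pi_Y$ of $\Sigma$ are $1$-Lipschitz homeomorphisms. We write $\delta_X$ and $\delta_Y$ for the two distance functions on $\D$.

Call the band of $\tau$, or of $\tau'$, \emph{paired} if both $\tau$ and $\tau'$ are short, and \emph{unpaired} otherwise. Cusps are paired. Let $C_3=2e^{C_2}$. Moving a point by at most $C_2$ multiplies a small displacement by at most $C_3$. So Lemma~\ref{related}(b) gives, for a paired band, $x\sim y$ and $\epsilon_2\le\epsilon\le\epsilon_0$,
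\begin{equation}\label{paired}
d(x,\tau x)\le\epsilon\ \Longrightarrow\ d(y,\tau'y)\le C_3\epsilon,
\end{equation}
and likewise with the two sides exchanged. Fix $\epsilon_1$ with $2\epsilon_1\le\epsilon_0$ and $2C_3\epsilon_1<\mu$. Then fix $\epsilon_2<\epsilon_1/(4C_3^2)$ so small that~\eqref{band} holds and the boundary of a band is at distance at least $C_1+C_2+3$ from its axis.

The complement of the bands in $X$ has bounded geometry. Divide it into disks of hyperbolic diameter at most $1/2$ by a trivalent graph $\Gamma_X$ that contains the boundaries of the bands. We take the decomposition dual to a triangulation of bounded geometry. Then the edges have hyperbolic length $\approx1$, they meet at angles $\gtrsim1$, and disjoint edges are at distance $\gtrsim1$. The \emph{$X$-faces} $P$, with their sizes $r(P)\le R(P)$, are the following sets.
\begin{enumerate}[(i)]
\item The disks of this decomposition. Here $r(P)=R(P)$ is the distance from $P$ to $S$.
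\item The unpaired bands. Here $r(P)=r$ and $R(P)=R$ are as in~\eqref{band}.
\item The \emph{collars} $\psi(\{r\le\abs z\le2r\})$ and $\psi(\{R/2\le\abs z\le R\})$ of the paired bands, with $r(P)=R(P)=r$ and $r(P)=R(P)=R$ respectively. A cusp has only one collar. The circles $\abs z=2r$ and $\abs z=R/2$ are called \emph{free}.
\end{enumerate}
Each face is the image of $\overline\D$ or of $\{1\le\abs z\le2\}$ under a \emph{model map} with
\begin{equation}\label{model}
r(P)\lesssim\sigma_-\le\sigma_+\lesssim R(P).
\end{equation}
Each edge corresponds to an arc of length $\approx1$, on which the speed of the model map is constant up to a bounded factor. For annular faces the model map is a linear radial stretch followed by $\psi$. Define $\Gamma_Y$ and the $Y$-faces $Q$ in the same way.

\subsection*{Step 3. Transfer to $\Sigma$}
The graphs $\pi_X^{-1}(\Gamma_X)$ and $\pi_Y^{-1}(\Gamma_Y)$ may cross too often, so we straighten them. By Lemma~\ref{graph}, $\Sigma$ has bounded geometry near both. Fix a small universal $\eta$. Take an $\eta$-net in a neighborhood of $\pi_X^{-1}(\Gamma_X)$, and join net points at distance at most $3\eta$ by geodesic segments.

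Shadow each edge by a path made of these segments, using the same net point for the three edges at a vertex. If the projections of two such paths meet, they do so within $O(\eta)$ of a common vertex. Near each vertex, the initial portions of the three paths form a connected graph. Make the remaining portions simple, trim them to run between these graphs, and join their three ends inside each graph by a tree. This gives an embedded copy $\widehat\Gamma_X\subset\Sigma$ of $\Gamma_X$, each edge of which projects into the $O(\eta)$-neighborhood of the original edge.

The complementary regions correspond as well. Indeed, the boundary cycles of each region of $\C\setminus\Gamma_X$ become disjoint Jordan curves, homotopic to the old ones within a thin neighborhood. They bound a region of the same type, which differs from the old one only in that neighborhood. The indicator functions of the new regions are given by winding numbers. Their sum is constant, because each edge is traversed once in each direction. So the new regions tile the plane.

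Construct $\widehat\Gamma_Y$ in the same way from a second net, in general position with respect to the first. By Lemma~\ref{graph}, the lifts of $\widehat\Gamma_X$ and $\widehat\Gamma_Y$ cross boundedly many times in each unit ball of $\D\times\D$.

For each paired band of $X$, let $c\subset\Sigma$ be the curve over its core geodesic or, for a cusp, over the horocycle $d(x,\tau x)=\epsilon_2$. By~\eqref{paired}, $d(y,\tau'y)<\epsilon_1/(4C_3)$ along $c$. So $c$ is a core curve of both bands and meets neither graph. Cut $\Sigma$ along all these curves and discard the cusp ends. The result is a compact, possibly disconnected, surface $\Sigma_0$.

The graph $\widehat\Gamma_X$ divides $\Sigma_0$ into faces that correspond to the $X$-faces, with the boundary of $\Sigma_0$ corresponding to the free circles. We give corresponding faces the same names and sizes. The same applies to $\widehat\Gamma_Y$. The two collars adjacent to a boundary circle of $\Sigma_0$ are both inner or both outer, since the cusps at $\infty$ correspond.

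The \emph{interior nodes} are the vertices of the two graphs and their crossings. We also mark three \emph{boundary nodes} on each boundary circle of $\Sigma_0$. For $v\in\Sigma_0$, let $R_X(v)$ be the largest $R(P)$ over the closed $X$-faces $P$ containing $v$, and define $R_Y(v)$ similarly.

\subsection*{Step 4. The crossing estimate}
We prove that for all $X$-faces $P$ and $Y$-faces $Q$,
\begin{equation}\label{key}
\sum_{\text{nodes }v\in P}R_Y(v)\lesssim L\,r(P),\qquad\qquad
\sum_{\text{nodes }v\in Q}R_X(v)\lesssim \ell^{-1}r(Q).
\end{equation}
We write lifted nodes as $(x,y)\in\widetilde\Sigma$. Three observations are needed. Each also holds with $X$ and $Y$ exchanged.

\smallskip
(A) \emph{If an interior node lies in an $X$-collar $P$, then $x$ is at bounded distance from the circle of $\Gamma_X$ bounding $P$.} This is clear for a node on $\widehat\Gamma_X$. On $\widehat\Gamma_Y$ we have $d(y,\tau'y)>\epsilon_1/2$, so $d(x,\tau x)>\epsilon_1/(2C_3)$ by~\eqref{paired}. The points of the band with such displacement lie at bounded distance from its boundary, and $c$ separates those near one boundary circle from those near the other.

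Consequently, if an interior node $v$ lies in no unpaired $Y$-band, then $y$ is thick and $R_Y(v)\approx\delta_Y(y)$. Call such a node \emph{ordinary}.

\smallskip
(B) \emph{If a node lies in the lifted unpaired $Y$-band of $\tau'$, then $x$ is at bounded distance from the axis of $\tau$. If it also lies in the lifted unpaired $X$-band of $\tau_1$, then this distance is at most $C_2$, and the axes of $\tau$ and $\tau_1$ cross.}

We have $d(y,\tau'y)\le2\epsilon_1$. By Lemma~\ref{related}(b), either $x$ is within $C_2$ of the axis of $\tau$, or $d(x,\tau x)\le2C_2\epsilon_1$. The translation length of $\tau$ is at least $\epsilon_2$, so the distance is bounded in both cases. If also $d(x,\tau_1x)\le2\epsilon_1$, the second case is excluded by the first property of $\mu$, because $\tau_1$ is short and $\tau$ is not. The axis of $\tau$ then contains a point moved by $\tau_1$ by at most $2C_3\epsilon_1<\mu$. It projects to a simple closed geodesic, so it crosses the axis of $\tau_1$.

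\smallskip
(C) \emph{A lifted unpaired $Y$-band contains boundedly many nodes with $x$ in a given unit disk, and boundedly many nodes of a given lifted unpaired $X$-band.}

The points within distance $1$ of the boundary of a band and within distance $C_1+C_2$ of a given geodesic can be covered by boundedly many unit disks. Indeed, these points are at distance at least $C_1+C_2+2$ from the axis. Along a geodesic the $\sinh$ of the distance to the axis has the form $\abs{ae^t+be^{-t}}$, so the geodesic spends a bounded time in the relevant range of distances.

For the nodes in question, $y$ is within $C_1$ of one of boundedly many geodesics in the first case, by Lemma~\ref{related}(a). In the second case it is within $C_2$ of one geodesic, by (B) with the sides exchanged. For nodes on $\widehat\Gamma_Y$, the point $y$ is also near the boundary of the band, so it is confined to boundedly many unit disks. Similarly, for nodes on $\widehat\Gamma_X$ the point $x$ is confined to boundedly many unit disks. This bounds the number of vertices of each graph, and the number of crossings by Step~3.

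\smallskip
We now prove the first inequality in~\eqref{key}; the second is symmetric.

Suppose first that $P$ is a disk or a collar. By (A), its interior nodes have lifts with $x$ in boundedly many unit disks, whose centers $x_0$ are thick and satisfy $\delta_X(x_0)\approx r(P)$. Fix one such disk. Lemma~\ref{short} gives a set $Z\subset\T$ of bounded cardinality, whose points are reached from $x_0$ by lifts of paths of length $\lesssim r(P)$ ending in $S$. We take $Z$ dense enough to satisfy Lemma~\ref{related}(a) at $x_0$, and to have points on both sides of every geodesic whose distance from the disk is within the bound in (B). By~\eqref{all}, any two points of $g(Z)$ are the endpoints of a lift of a crosscut of $h(S)$ of length $\lesssim L\,r(P)$.

For each node over the disk, $y$ is within $C_1$ of a geodesic joining two points of $g(Z)$. Only boundedly many of these nodes have $y$ in a given unit disk. So the ordinary nodes contribute $\lesssim L\,r(P)$, by Lemma~\ref{GHlemma}(a). Each lifted unpaired $Y$-band contributes at most a bounded multiple of its outer radius, by (C). If it contributes at all, then by (B) its axis separates two points of $g(Z)$. Lemma~\ref{GHlemma}(b) bounds the total by a multiple of $L\,r(P)$.

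If $P$ is a collar, its three boundary nodes contribute $3R(Q)$, where $Q$ is the $Y$-collar adjacent to the same boundary circle. Take a vertex $(x,y)$ of $\widehat\Gamma_X$ on $\partial P$. By~\eqref{paired} in both directions,
\[
\epsilon_1/(2C_3)<d(y,\tau'y)\le2C_3\epsilon_1.
\]
This vertex is on the same side of $c$ as $Q$. Hence $y$ is thick and $\delta_Y(y)\approx R(Q)$. The preceding paragraph gives $\delta_Y(y)\lesssim L\,r(P)$.

Finally, let $P$ be the unpaired band of $\tau$. We count the nodes in its lift modulo $\tau$. By~\eqref{closed}, $\tau'$ is represented by a closed curve of length $\lesssim L\,r(P)$. By (B) and (C) with the sides exchanged, each node has $y$ at bounded distance from the axis of $\tau'$, and boundedly many have $y$ in a given unit disk. So Lemma~\ref{GHlemma}(a) bounds the contribution of the ordinary nodes. Every other node lies in a lifted unpaired $Y$-band. The axis of this band crosses that of $\tau'$, by (B) and because $g$ preserves crossing of axes. By (C) and Lemma~\ref{GHlemma}(b), these nodes also contribute $\lesssim L\,r(P)$. This proves~\eqref{key}.

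\subsection*{Step 5. Two drawings}
Divide into three parts each arc between consecutive nodes. Each region cut out of $\Sigma_0$ by the two graphs is a planar surface. Join its boundary cycles in a chain by disjoint arcs, triangulate the resulting polygon by a zigzag, and subdivide barycentrically twice. We obtain a simplicial triangulation of $\Sigma_0$ with bounded degrees. Each region has a bounded number of vertices per node on its boundary, and each node lies on at most four regions. Therefore~\eqref{key} remains true when the sums are taken over all vertices.

We define a homeomorphism $\Xi_X$ from $\Sigma_0$ onto the union of the $X$-faces. Map each edge of $\widehat\Gamma_X$ onto the corresponding edge of $\Gamma_X$, giving each side $uv$ of the triangulation a share of the length proportional to $R_Y(u)+R_Y(v)$. Map each boundary circle of $\Sigma_0$ onto the corresponding free circle, with constant speed in the coordinate $z$ of~\eqref{band}.

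On a face $P$ put $w=R_Y/(C_4L\,r(P))$. If the universal constant $C_4$ is large, then~\eqref{key} shows that $w$ and the boundary map, read in the model of $P$, satisfy the hypotheses of Lemma~\ref{drawing}. Extend by that lemma and apply the model map. By~\eqref{model}, on a triangle contained in $P\cap Q$,
\[
R(Q)/L\lesssim\sigma_-(\Xi_X)\le\sigma_+(\Xi_X)\lesssim R(P).
\]
The symmetric construction, with the same angular parametrization of the boundary circles, gives $\Xi_Y$ with
\[
\ell R(P)\lesssim\sigma_-(\Xi_Y)\le\sigma_+(\Xi_Y)\lesssim R(Q).
\]
Hence $F=\Xi_Y\circ\Xi_X^{-1}$ satisfies
\begin{equation}\label{final}
\ell\lesssim\sigma_-(F)\le\sigma_+(F)\lesssim L.
\end{equation}

It remains to define $F$ on the middle part of each paired band. In the coordinates~\eqref{band}, this is to be a map of $\{2r\le\abs z\le R/2\}$ onto $\{2r'\le\abs z\le R'/2\}$. It must equal $r'z/r$ on the inner circle and $R'z/R$ on the outer one. Applying~\eqref{key} to the boundary nodes shows that both ratios lie between $\ell/C$ and $CL$. The radial map that is affine in $\abs z$ therefore satisfies~\eqref{final}. In a cusp we use the single similarity prescribed on the free circle.

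The resulting map $F$ is a homeomorphism of $\C$. It agrees with $h$ on $S$, is locally bilipschitz off $S$, and satisfies~\eqref{final}. Thus it is $(CL,\ell/C)$-bilipschitz. \qed

\begin{proof}[Proof of Corollary~\ref{separate}]
For a straight crosscut $\gamma$ of $f(E)$, the isotopy gives a homotopy between $h_1^{-1}\circ\gamma$ and $h_2^{-1}\circ\gamma$. So $h_1$ is $(L,\ell)$-admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{concrete}]
Let $h$ be a homeomorphic extension. In (b) one is provided by~\cite{DK} and the Schoenflies theorem. In both cases, two crosscuts in the same component with the same endpoints are homotopic. By the Gehring--Hayman theorem~\cite{GH}, a path in the closure of a component can be replaced by a crosscut at the cost of a bounded factor in length.

(a) Let $a,b$ lie on the boundary of one component. They bound an arc of length at most $K\abs{a-b}\le K\abs{f(a)-f(b)}/\ell$, and its image has length at most $KL\abs{a-b}$. So $h$ is $(CKL,\ell/(CK))$-admissible.

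(b) The components of $\C\setminus E$ are convex, which gives the second inequality in~\eqref{adm}. Let $a,b$ lie on different lines. The segment $[f(a),f(b)]$ contains a crosscut from $f(a_1)$ to $f(b_1)$, where $a_1$ is on the line of $a$ and $b_1$ is on the line of $b$. Both $\abs{a-a_1}$ and $\abs{b-b_1}$ are at most $L\abs{a-b}/\ell$. Following the boundary from $f(a)$ to $f(a_1)$, then this crosscut, and then the boundary to $f(b)$, we get a path of length at most $3L^2\abs{a-b}/\ell$. So $h$ is $(CL^2/\ell,\ell)$-admissible.
\end{proof}

\section{Examples}\label{examples}

The nodes in \S\ref{mainproof} do not record how many times $h$ twists a band, and the map $F$ discards this twisting. The first example shows that it has to.

\begin{example}\label{twist}
Let $E=\{0,1/N\}\cup\{\abs z\ge1\}$ with $N$ a large integer. Let $h$ twist the annulus $2/N\le\abs z\le3/N$ uniformly through $N$ full turns and be the identity elsewhere. Then $h$ is $(C,1/C)$-admissible, but every $(L',\ell')$-bilipschitz map $F$ isotopic to $h$ relative to $E$ has $L'/\ell'\gtrsim N/\log N$.
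\end{example}

\begin{proof}
A straight crosscut that meets the annulus has length at least $1/2$. Its part in the annulus has length at most $6/N$ and is stretched by a factor $\lesssim N$ under $h^{\pm1}$. This gives admissibility. The curve $F([1/N,1])$ winds $N$ times about $0$, so
\[
2\pi N\le\int_{1/N}^1\frac{L'}{\ell't}\,dt=\frac{L'}{\ell'}\log N.\qedhere
\]
\end{proof}

The second example shows that the Schoenflies theorem in $\R^3$ has no linear bound. Let $Z_k=\{(t,\zeta)\in\R\times\C\colon\abs t\le k,\ \abs\zeta\le k\}$. A fixed bilipschitz map takes $Z_1$ and $Z_2$ to concentric balls. The lower bound below adapts the helicity estimates of Freedman and He~\cite{FH}.

\begin{example}\label{space}
For every large integer $N$ there is a $(CN,1/C)$-bilipschitz map $f\colon Z_2\to\R^3$ such that every $(L',\ell')$-bilipschitz automorphism $F$ of $\R^3$ that agrees with $f$ on $Z_1$ has $L'/\ell'\gtrsim N^{7/4}$.
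\end{example}

\begin{proof}
Let $\Phi(\theta,\xi)=((10N+\re\xi)e^{i\theta},\im\xi)\in\C\times\R$ and
\[
f(t,\zeta)=\Phi\bigl(\theta(t),a(t)e^{i\varphi(t)}\zeta\bigr),
\]
where the continuous functions $\theta,a,\varphi$ are as follows.
\begin{itemize}
\item $\theta$ is odd, with slope $\pi-2/N$ on $[0,1]$ and $1/N$ on $[1,2]$.
\item $a=1$ for $\abs t\le1/2$, and $a=N$ for $\abs t\ge1$.
\item $\varphi=0$ for $t\le-1/2$, and $\varphi=2\pi N$ for $t\ge1/2$.
\end{itemize}
The functions $a$ and $\varphi$ are affine on the remaining intervals. The image is a horseshoe with a thin twisted middle and two wide ends that almost touch.

Clearly $\norm{Df}\lesssim N$. Let $\Delta$ be the distance between $f(t,\zeta)$ and $f(s,\eta)$. The angular coordinate shows that $\abs{t-s}\lesssim\Delta$. This suffices if $\abs{\theta(t)-\theta(s)}>\pi$. Otherwise
\[
\abs{a(t)-a(s)}+\abs{\varphi(t)-\varphi(s)}\lesssim N\abs{\theta(t)-\theta(s)}\lesssim\Delta,
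\]
and since $a\ge1$ we get $\abs{\zeta-\eta}\lesssim\Delta$. Thus $f$ is $(CN,1/C)$-bilipschitz.

For $\abs\zeta\le1$, close up $f([-1,1]\times\{\zeta\})$ by the arc $\{\Phi(\theta,N\zeta)\colon\abs{\theta-\pi}\le2/N\}$. These arcs fill a set $W$ of volume $\approx N^2$. Any two of the closed curves have linking number $\pm N$, and so do their images under $G=F^{-1}$. Average the length measures of the image curves over $\zeta$. The result has density $\rho=\chi_{Z_1}/\pi+\rho_1$, where $\rho_1$ is supported in $G(W)$ and
\[
\rho_1\circ G\lesssim N^{-2}\norm{DG}/\abs{\det DG}.
\]
With $K=L'/\ell'$ we have $\norm{DG}^3\le K^2\abs{\det DG}$. Therefore
\[
\int\rho_1^{3/2}\lesssim N^{-3}\int_W\norm{DG}^{3/2}\abs{\det DG}^{-1/2}\lesssim K/N.
\]
The Gauss linking integral, averaged over pairs of curves, and the Hardy--Littlewood--Sobolev inequality now give
\[
N\lesssim\iint\frac{\rho(x)\rho(y)}{\abs{x-y}^2}\,dx\,dy\lesssim\norm\rho_{3/2}^2\lesssim1+(K/N)^{4/3}.
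\]
Hence $K\gtrsim N^{7/4}$.
\end{proof}

We do not know the sharp exponent in the Schoenflies theorem in any dimension $n\ge3$.

\end{document}
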